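\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ta}{\mathbb T_{\alpha}}
\newcommand{\Tb}{\mathbb T_{\beta}}
\newcommand{\s}{\mathfrak s}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\PP}{\mathcal P}
\newcommand{\spinc}{{\rm spin}^c}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\Lef}{\operatorname{Lef}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
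\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\title[Knots with $L$-space branched covers]{On the Alexander polynomial of knots whose cyclic branched covers are $L$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a knot in an integral homology 3-sphere, all of whose cyclic branched covers are $L$-spaces. We show that its Alexander polynomial has no roots on the unit circle, so that all of its Tristram--Levine signatures vanish. For small knots in $S^3$, this vanishing is predicted by the $L$-space conjecture. We also show that the Alexander polynomial is either trivial or has a positive real root. The proof rests on a formula for the Lefschetz number of a covering involution, composed with conjugation, on Heegaard Floer homology.
\end{abstract}

\maketitle

\section{Introduction}
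A rational homology 3-sphere $\Sigma$ is an \emph{$L$-space} if $\HF(\Sigma;\Z/2)$ has the least possible dimension, namely $|H_1(\Sigma)|$. For some knots $K$, such as the figure-eight knot, the $n$-fold cyclic branched cover $\Sigma_n(K)$ is an $L$-space for every $n$. Families of such knots were found by Peters \cite{Peters}, Teragaito \cite{Teragaito}, and Issa and Turner \cite{IT}. All of these have signature zero, and the $L$-space conjecture suggests that this is no accident. To our knowledge it has been open, even for two-bridge knots, whether a knot with non-zero signature can have this property. We prove that it cannot. Throughout, $K$ is a knot in an integral homology 3-sphere and $\Delta_K$ is its Alexander polynomial.

\begin{introthm}\label{T:A}
Suppose that $\Sigma_n(K)$ is an $L$-space for all sufficiently large even $n$. Then
\begin{itemize}
\item[(1)] $\Delta_K$ has no roots on the unit circle; in particular, all Tristram--Levine signatures of $K$ vanish;
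\item[(2)] if $\Delta_K\ne 1$, the largest modulus of a root of $\Delta_K$ in the unit disk is itself a root of $\Delta_K$.
\end{itemize}
\end{introthm}

If $\Delta_K$ vanishes at a root of unity, then infinitely many of the covers have positive first Betti number. The substance of part (1) therefore concerns the other points of the circle, and for those we have a more precise statement. Let $M$ denote the Mahler measure of $\Delta_K$.

\begin{introthm}\label{T:B}
Suppose that $\Delta_K$ has a root on the unit circle which is not a root of unity. Then $M>1$ and the following hold.
\begin{itemize}
\item[(1)] There are $c>0$ and an infinite set of even integers $n$ with bounded gaps for which $\Sigma_n(K)$ is a rational homology sphere and
\[
\rk\HF(\Sigma_n(K))\;\ge\;|H_1(\Sigma_n(K))|+c\cdot M^{n/2}.
\]
\item[(2)] For all sufficiently large $k$, the manifold $\Sigma_{2^k}(K)$ is not an $L$-space.
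\item[(3)] The upper density of the set of $q$ for which $\Sigma_{2^kq}(K)$ is an $L$-space tends to zero as $k\to\infty$.
\end{itemize}
\end{introthm}

Floer homology has integer coefficients unless we say otherwise, so the bound in (1) holds over every field.

Both theorems come from a Lefschetz formula. Let $C$ be a null-homologous knot in a rational homology sphere $Y$. Its Alexander polynomial $\Delta_C$ is the order, over $\Z[t,t^{-1}]$, of the first homology of the infinite cyclic cover of $Y-C$; thus $|\Delta_C(1)|=|H_1(Y)|$. Let $\Sigma\to Y$ be the associated double branched cover, with covering involution $\iota$. A $\spinc$ structure $\s$ on $\Sigma$ is called \emph{real} if $\iota^*\s=\bar\s$. For such $\s$, composing the action of $\iota$ with the conjugation symmetry gives an automorphism $\Theta_\s$ of $\HF(\Sigma,\s)$. We construct it, up to sign, from a symmetric Heegaard diagram.

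\begin{introthm}\label{T:C}
Suppose that $\Sigma$ is a rational homology sphere. Then $\Sigma$ has exactly $|\Delta_C(-1)|$ real $\spinc$ structures. The automorphisms $\Theta_\s$ satisfy $\Theta_\s^2=\pm1$, and their signs can be chosen so that
\begin{equation}\label{E:lef}
\sum_{\s\ \mathrm{real}}\Lef(\Theta_\s)\;=\;|\Delta_C(i)|.
\end{equation}
\end{introthm}

\subsection{Motivation}
The problem comes from the $L$-space conjecture, and the method from gauge theory.

\subsubsection{Branched covers and left-orderability}
The conjecture of Boyer, Gordon, and Watson \cite{BGW} says that an irreducible rational homology sphere fails to be an $L$-space exactly when its fundamental group is left-orderable. Gordon and Lidman \cite{GL} studied it systematically for cyclic branched covers. The group $\pi_1(\Sigma_n(K))$ is left-orderable for all large $n$ if $K\subset S^3$ is a two-bridge knot with determinant $3$ mod $4$ (Hu \cite{Hu}), a two-bridge knot with non-zero signature (Gordon \cite{Gordon}), or a small knot with non-constant signature function (Dunfield and Rasmussen \cite{DR}).

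The known Floer theoretic obstructions need hypotheses of a different kind. They apply, for instance, to quasipositive knots which are not slice \cite{BBG}, to fibered knots with non-zero fractional Dehn twist coefficient \cite{HM}, to prime satellite knots \cite{BGH}, and to certain knots of determinant one \cite{LRS}. Theorems \ref{T:A} and \ref{T:B} involve only the Alexander polynomial, and they apply to roots of any multiplicity, whether or not the signature jumps there.

For the knots in \cite{Hu,Gordon,DR} the conjecture predicts more than we prove, namely that \emph{no} cover of large degree is an $L$-space. We do not establish this stronger statement, and our method gives no information about odd $n$.

\subsubsection{Lefschetz numbers and real Floer homology}
Our use of a Lefschetz number follows Lin, Ruberman, and Saveliev \cite{LRS}. They compute the Lefschetz number of a covering translation on monopole Floer homology by counting the symmetric solutions in terms of classical invariants of the quotient. They then apply the result to powers of the translation to obstruct $L$-spaces. Their formula contains the Fr{\o}yshov invariant of the cover, which has to be eliminated. Once the translation is composed with conjugation, no such term appears, and the quotient may be any rational homology sphere.

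The configurations fixed by this composite are the subject of real Floer theory. The diagrams and the real locus that we use are due to Guth and Manolescu \cite{GM}. Srivastava \cite{Sr} defined an absolute mod $2$ grading on their real Heegaard Floer homology and showed that the Euler characteristic for a knot in $S^3$ is $\Delta_K(i)$. Section \ref{S:count} gives a direct proof of that count for knots in an arbitrary $Y$. When $Y=S^3$, the mod $2$ version of the rank inequality implied by Theorem \ref{T:C} also follows from \cite{Sr} and the localization theorem of Hendricks \cite{Hendricks}. In monopole theory, the corresponding Euler characteristic was computed by Li \cite{Li}, following Li and Manolescu \cite{LM}, and Kuhrman \cite{Kuhrman} expressed Miyazawa's real invariant of 2-knots through a Lefschetz number on ordinary monopole Floer homology. Our proofs do not depend on these results.

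\subsection{Applications}\label{S:introapps}
Let $h_n$ be the order of $H_1(\Sigma_n(K))$, with $h_n=0$ when this group is infinite. Applying Theorem \ref{T:C} to $\Sigma_{2m}(K)\to\Sigma_m(K)$ gives a test for each individual cover of even degree.

\begin{introcor}\label{C:D}
If $\Sigma_{2m}(K)$ is a rational homology sphere, then
\[
\rk\HF(\Sigma_{2m}(K))\;\ge\;h_{2m}+\sqrt{h_{4m}/h_{2m}}-h_{2m}/h_m.
\]
In particular, if $\Sigma_{2m}(K)$ is an $L$-space, then $h_{4m}\,h_m^2\le h_{2m}^3$.
\end{introcor}

The next two corollaries give criteria that are easy to check.

\begin{introcor}\label{C:E}
If $K\subset S^3$ has infinite order in the algebraic concordance group, for instance if $\det(K)\equiv 3\pmod 4$, then $\Sigma_n(K)$ fails to be an $L$-space for infinitely many $n$.
\end{introcor}

\begin{introcor}\label{C:F}
If $\det(K)<M$, then $\Sigma_{2^k}(K)$ is not an $L$-space for all sufficiently large $k$.
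\end{introcor}

\subsection{An outline of the proof}
In Section \ref{S:count} we choose a Heegaard diagram for $\Sigma$ on which $\iota$ exchanges the two sets of curves. The generators fixed by $\iota$ are the intersections of a torus with the real locus of a symmetric product, and we compute the intersection number as a Pfaffian. In Section \ref{S:lef} we identify this number with the left hand side of \eqref{E:lef}. An area filtration shows that only fixed generators contribute to the trace, so no equivariant transversality is needed. In Section \ref{S:roots} we study the inequality of Corollary \ref{C:D} as $m$ is repeatedly doubled, and we prove Theorems \ref{T:A} and \ref{T:B}. Section \ref{S:apps} contains the remaining corollaries and some examples.

\section{Counting fixed generators}\label{S:count}
In this section and the next, $C\subset Y$ and $\Sigma$ are as in Theorem \ref{T:C}.

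\subsection{A symmetric Heegaard diagram}
Choose a Seifert surface $F$ for $C$, of genus $p\ge2$, such that cutting $Y$ along $F$ gives a handlebody $V$. To find one, start with any Seifert surface and drill arcs out of its complement until a handlebody remains. Then slide the ends of the arcs to one side of the surface and add tubes along them.

The boundary $S=\partial V$ has genus $g=2p$. It is the union of two copies $F_+$ and $F_-$ of $F$ along $C$, and it carries an orientation reversing involution $r$ which exchanges them and fixes $C$. The manifold $\Sigma$ consists of two copies of $V$ glued by $r$, and $\iota$ exchanges the copies and restricts to $r$ on $S$. Let $\alpha_1,\dots,\alpha_g$ be a cut system for $V$ and put $\beta_j=r(\alpha_j)$. For a generic cut system, the $\alpha$-curves are transverse to $C$ and to the $\beta$-curves. Choosing $z\in C$ away from the curves, we obtain a pointed Heegaard diagram $(S,\boldsymbol\alpha,\boldsymbol\beta,z)$ for $\Sigma$.

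Let $H=H_1(F)\cong\Z^g$, and let $Q$ be the matrix of its intersection form in a symplectic basis. Then $H_1(S-z)=H_1(S)=H\oplus H$ and $r_*(a,b)=(b,a)$. Orient the curves and write $[\alpha_j]=(a_j,b_j)$. Let $A$ and $B$ be the $g\times g$ matrices with columns $a_j$ and $b_j$.

\begin{lem}\label{L:AB}
We have $A^\top QA=B^\top QB$ and, up to units, $\Delta_C(t)=\det(A+tB)$. The matrices $A+B$ and $A-B$ are non-singular.
\end{lem}

\begin{proof}
The intersection form of $S$ is $Q\oplus(-Q)$ up to sign, and the $\alpha$-curves are disjoint. This gives the first identity. The infinite cyclic cover of $Y-C$ is a chain of copies of $V$ glued along copies of $F$, and $H_1(V)$ is the quotient of $H\oplus H$ by the classes $(a_j,b_j)$. By the Mayer--Vietoris sequence, the first homology of this cover is the quotient of $H\otimes\Z[t,t^{-1}]$ by the elements $a_j+tb_j$. Finally, the finite group $H_1(\Sigma)$ is presented by the matrix $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$, whose determinant is $\det(A+B)\det(A-B)$.
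\end{proof}

\subsection{The real locus}
Fix a complex structure on $S$ for which $r$ is anti-holomorphic, and let $X=\Sym^g(S-z)$. Recall that $\pi_1(X)=H_1(S)$. The map $r$ induces an anti-holomorphic involution $R$ of $\Sym^g(S)$, which preserves $X$ and exchanges the tori $\Ta$ and $\Tb$. Its fixed point set $X^R$ in $X$ is a properly embedded totally real submanifold of dimension $g$.

The points of $\Ta\cap X^R$ are exactly the generators $\x\in\Ta\cap\Tb$ with $R\x=\x$. This intersection is transverse, because a vector tangent to both $\Ta$ and $X^R$ is also tangent to $\Tb$.

\begin{lem}\label{L:real}
The manifold $X^R$ is connected and orientable. The image of its fundamental group in $H\oplus H$ is the diagonal.
\end{lem}

\begin{proof}
A divisor in $X^R$ consists of pairs $\{q,r(q)\}$ with $q$ in the interior of $F_+$, and of an even number of points on the line $C-z$. The latter can be brought together in pairs and pushed off $C$, so $X^R$ is connected. Moving one point $q$ around a loop in $F_+$ realizes any class $(a,a)$. Conversely, the class of a loop in $X^R$ is fixed by $r_*$.

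Near points of $C$, use holomorphic coordinates $u+iv$ in which $r$ is complex conjugation and $F_+=\{v\ge0\}$. Then $du$ orients $C-z$, and $dv\wedge du$ determines an orientation of $F_+$. Suppose that a divisor in $X^R$ has no multiple points, and let $u_1<\dots<u_{2k}$ be its points on $C-z$. Orient $X^R$ at this divisor by the product of $du_1\wedge\dots\wedge du_{2k}$ and the orientations of $F_+$ at the $p-k$ points $q$.

Apart from a subset of codimension two, the remaining divisors form walls on which there is exactly one double point, lying on $C$. Near such a wall, let $\zeta_1$ and $\zeta_2$ be the coordinates of the colliding points. The real functions $\sigma=\zeta_1+\zeta_2$ and $\delta=(\zeta_2-\zeta_1)^2$ are part of a smooth chart on $X^R$. On the side where the points are $u_j<u_{j+1}$, and on the side where they are $u\pm iv$ with $v>0$, we have respectively
\[
d\sigma\wedge d\delta=4(u_{j+1}-u_j)\,du_j\wedge du_{j+1}\qquad\text{and}\qquad d\sigma\wedge d\delta=16\,v\,dv\wedge du.
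\]
Both coefficients are positive, and 2-forms commute with the other factors. Thus the orientation extends across the walls, and hence over $X^R$.
\end{proof}

\subsection{The intersection number}

\begin{pro}\label{P:pf}
The intersection number $\Ta\cdot X^R$ equals $\pm|\Delta_C(i)|$.
\end{pro}

\begin{proof}
Any $g$ loops $\gamma_1,\dots,\gamma_g$ in $S-z$ define a map from the $g$-torus to $X$. Let $I(\gamma_1,\dots,\gamma_g)$ be its intersection number with $X^R$. The class of this torus is the image of the cross product $[\gamma_1]\times\dots\times[\gamma_g]$ under $(S-z)^g\to X$. Therefore $I$ is an alternating multilinear form on $H\oplus H$. Define a skew-symmetric form on $H\oplus H$ by
\[
\eta\big((a,b),(a',b')\big)=a\cdot b'+b\cdot a'.
\]
We claim that $I(\gamma_1,\dots,\gamma_g)=\pm\Pf\big(\eta(\gamma_j,\gamma_k)\big)$, with a sign independent of the loops.

Both sides are alternating and multilinear. It therefore suffices to compare them on tuples $c_1,\dots,c_l,r(d_1),\dots,r(d_{g-l})$, where the $c_j$ and $d_k$ are loops in general position in the interior of $F_+$. If $l\ne p$, the torus misses $X^R$. The Pfaffian vanishes too, because its matrix has a zero diagonal block of size greater than $p$.

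If $l=p$, an intersection point is given by a permutation $\pi$ and points $q_j\in c_j\cap d_{\pi(j)}$, which are distinct by general position. Near this point, $X$ is a product of $p$ copies of $F_+\times F_-$, and $X^R$ is the oriented product of $p$ copies of the graph of $r$. Up to a sign depending only on $p$, the point counts with the product of $\sign(\pi)$ and the local intersection numbers at the $q_j$. Hence $I=\pm\det(c_j\cdot d_k)$. The Pfaffian equals $(-1)^{p(p-1)/2}\det(c_j\cdot d_k)$, and the claim follows.

Applying the claim to the $\alpha$-curves gives $\Ta\cdot X^R=\pm\Pf(A^\top QB+B^\top QA)$. By Lemma \ref{L:AB},
\[
(A+iB)^\top Q\,(A+iB)\;=\;i\,(A^\top QB+B^\top QA).
\]
Taking Pfaffians, we find $|\Ta\cdot X^R|=|\det(A+iB)|=|\Delta_C(i)|$.
\end{proof}

\section{The Lefschetz number}\label{S:lef}

\subsection{Real $\spinc$ structures}
Let $\PP$ be the space of paths $\gamma:[0,1]\to X$ from $\Tb$ to $\Ta$, so that generators are the constant paths. Two generators determine the same $\spinc$ structure exactly when they lie in the same component of $\PP$, and $\pi_0(\PP)$ is a torsor over $H_1(\Sigma)$; see \cite[Section 2]{OS1}. Each group $\HF(\Sigma,\s)$ has Euler characteristic $\pm1$ by \cite[Proposition 5.1]{OS2}. Thus every $\spinc$ structure has a generator, and we may identify $\pi_0(\PP)$ with the set of $\spinc$ structures.

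The formula $\gamma^*(s)=R\,\gamma(1-s)$ defines an involution of $\PP$. The map $r$ carries our diagram to the conjugate diagram $(-S,\boldsymbol\beta,\boldsymbol\alpha,z)$, so the involution acts on components by $\s\mapsto\iota^*\bar\s$. The real $\spinc$ structures are therefore the invariant components. Let $\PP^*\subset\PP$ be the fixed point set. Restriction to $[1/2,1]$ identifies it with the space of paths in $X$ from $X^R$ to $\Ta$.

\begin{lem}\label{L:components}
The map $\pi_0(\PP^*)\to\pi_0(\PP)$ is a bijection onto the set of real $\spinc$ structures, and this set has $|\Delta_C(-1)|$ elements.
\end{lem}

\begin{proof}
Choose a base path in $\PP^*$. Then $\pi_0(\PP)$ is the quotient of $H\oplus H$ by the elements $(Ax+By,\,Bx+Ay)$ with $x,y\in\Z^g$, and the involution acts on it by $-r_*$. By Lemma \ref{L:real}, the set $\pi_0(\PP^*)$ is the quotient of $H\oplus H$ by the diagonal and the elements $(Ax,Bx)$. The map $(a,b)\mapsto a-b$ identifies this quotient with $\coker(A-B)$, which has order $|\Delta_C(-1)|$. The map to $\pi_0(\PP)$ is induced by $1-r_*$, so it sends $c\in\coker(A-B)$ to $(c,-c)$.

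Suppose that $(c,-c)=(Ax+By,\,Bx+Ay)$. Then $(A+B)(x+y)=0$, so $y=-x$ and $c=(A-B)x$. This proves injectivity. Next, suppose that the class of $(a,b)$ is invariant, so that $(a+b,\,a+b)=(Ax+By,\,Bx+Ay)$. Then $(A-B)(x-y)=0$, so $y=x$. It follows that $(a,b)-(Ax,Bx)$ has the form $(c,-c)$.
\end{proof}

\subsection{The automorphism $\Theta_\s$}
Fix a real $\spinc$ structure $\s$. We use the construction of $\CF(\Sigma,\s)$ in \cite[Sections 3 and 4]{OS1}. Since $g>2$ and $b_1(\Sigma)=0$, any two generators $\x,\y$ in $\s$ are connected by a unique homotopy class $\phi_{\x\y}$ of Whitney disks with $n_z=0$. Its Maslov index is $\gr(\x)-\gr(\y)$. Fix a coherent system of orientations of the determinant lines over these classes.

Let $J=(J_s)$ be a generic path of nearly symmetric almost complex structures, defined using $r$-invariant auxiliary data on $S$. Write $\CF(J)$ for the resulting complex in the $\spinc$ structure $\s$. For a Whitney disk $u:[0,1]\times\mathbb R\to\Sym^g(S)$, put
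\[
u^*(s,t)=R\,u(1-s,t),\qquad J^*_s=-\,dR\circ J_{1-s}\circ dR.
\]
Then $J^*$ is again a generic nearly symmetric path, and $u$ is $J$-holomorphic if and only if $u^*$ is $J^*$-holomorphic. If $u$ represents $\phi_{\x\y}$, then $u^*$ represents $\phi_{R\x\,R\y}$. The domain of $u^*$ is the reflection of the domain of $u$, with the same multiplicities.

The real linear map $\xi(s,t)\mapsto dR\,\xi(1-s,t)$ identifies the linearized operators at $u$ and $u^*$, and hence their determinant lines. Let $\kappa(\x,\y)=\pm1$ be the sign of this identification with respect to the chosen orientations. The identification preserves the $t$-direction and so commutes with gluing. Therefore $\kappa(\x,\y)\,\kappa(\y,\mathbf w)=\kappa(\x,\mathbf w)$, and we can write
\[
\kappa(\x,\y)=\epsilon(\x)\,\epsilon(\y)
\]
for a function $\epsilon$ with values $\pm1$, unique up to an overall sign. The formula $\widehat R(\x)=\epsilon(\x)\,R\x$ then defines chain isomorphisms $\CF(J)\to\CF(J^*)$ and $\CF(J^*)\to\CF(J)$. They preserve the grading: the difference $\gr(R\x)-\gr(\x)$ is independent of $\x$, and it changes sign when $\x$ is replaced by $R\x$.

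Let $\Phi:\CF(J^*)\to\CF(J)$ be the continuation map of \cite[Section 6]{OS1}. We define $\Theta_\s$ to be the map induced on homology by $\Phi\circ\widehat R$. Its Lefschetz number is the alternating sum of its traces on the graded pieces of $\HF(\Sigma,\s)\otimes\Q$.

\begin{lem}\label{L:order}
We have $\Theta_\s^2=\pm1$. Consequently, $|\Lef(\Theta_\s)|\le\rk\HF(\Sigma,\s)$.
\end{lem}

\begin{proof}
Since $u^{**}=u$, we have $\kappa(\x,\y)\,\kappa(R\x,R\y)=1$. Thus $\epsilon(\x)\,\epsilon(R\x)$ is constant, and $\widehat R^2=\pm1$. The map $\widehat R\,\Phi\,\widehat R^{-1}$ is the continuation map from $J$ to $J^*$ defined by the starred family of almost complex structures. It is a homotopy inverse of $\Phi$, so $(\Phi\widehat R)^2\simeq\pm1$. The eigenvalues of $\Theta_\s$ therefore have modulus one.
\end{proof}

\begin{lem}\label{L:trace}
We have $\Lef(\Theta_\s)=\sum(-1)^{\gr(\x)}\epsilon(\x)$, where the sum is over the generators $\x$ in $\s$ with $R\x=\x$.
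\end{lem}

\begin{proof}
Fix an $r$-invariant area measure on $S$. There is a function $\mathcal A$ on the generators in $\s$ such that $\mathcal A(\x)-\mathcal A(\y)$ is the area of the domain of $\phi_{\x\y}$, counted with multiplicities. The difference $\mathcal A(R\x)-\mathcal A(\x)$ is independent of $\x$, and so it vanishes, as for the grading.

The disks counted by $\Phi$ have non-negative domains, and those with zero domain are the constant disks. Therefore $\Phi(\x)-\x$ is a combination of generators $\y$ with $\mathcal A(\y)<\mathcal A(\x)$. It follows that the coefficient of $\x$ in $\Phi\widehat R(\x)$ is $\epsilon(\x)$ if $R\x=\x$, and zero otherwise. The lemma now follows from the Hopf trace formula.
\end{proof}

\subsection{Proof of Theorem \ref{T:C}}
Let $\x$ and $\y$ be fixed generators in $\s$, and denote by $\sign(\x)$ and $\sign(\y)$ their signs as points of $\Ta\cap X^R$. By Lemma \ref{L:components}, they lie in the same component of $\PP^*$. Hence $\phi_{\x\y}$ has a representative $u$ with values in $X$ such that $u^*=u$. We can make $u$ smooth by taking it to be independent of $s$ near $s=1/2$.

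The determinant lines of all Cauchy--Riemann operators at $u$ with the given boundary conditions are canonically identified up to homotopy. We may therefore compute $\kappa(\x,\y)$ using the integrable complex structure on $X$ and an $R$-invariant connection. The resulting operator $D$ commutes with the involution $\xi\mapsto dR\,\xi(1-s,t)$, so it splits as $D^+\oplus D^-$ along the $(\pm1)$-eigenspaces. The involution acts on $\det D$ by $(-1)^{\ind D^-}$, which gives
\[
\epsilon(\x)\,\epsilon(\y)=(-1)^{\ind D^-},\qquad \gr(\x)-\gr(\y)=\ind D^++\ind D^-.
\]

Restriction to $[1/2,1]\times\mathbb R$ identifies $D^+$ with a Cauchy--Riemann operator whose boundary conditions are the tangent bundles of $X^R$ and $\Ta$. These totally real submanifolds are oriented, and they are transverse at $\x$ and $\y$. The parity of the Maslov index is then given by the intersection signs, that is, $(-1)^{\ind D^+}=\sign(\x)\sign(\y)$.

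We conclude that $(-1)^{\gr(\x)}\epsilon(\x)\sign(\x)$ takes the same value on all fixed generators in $\s$. Choose the overall sign of $\epsilon$ so that this value is $1$. By Lemma \ref{L:trace}, the number $\Lef(\Theta_\s)$ is the signed count of the points of $\Ta\cap X^R$ lying in $\s$. Summing over $\s$ and using Proposition \ref{P:pf}, we obtain \eqref{E:lef} for one of the two orientations of $X^R$. The other assertions are Lemmas \ref{L:components} and \ref{L:order}. \qed

\section{Proofs of Theorems \ref{T:A} and \ref{T:B}}\label{S:roots}

\subsection{The tower of cyclic covers}
We return to a knot $K$ in an integral homology sphere and write $\Sigma_n=\Sigma_n(K)$. For $|t|=1$, put
\[
P_m(t)=\prod_{w^m=t}|\Delta_K(w)|.
\]
Let $C\subset\Sigma_m$ be the preimage of $K$. It is null-homologous, and its double branched cover is $\Sigma_{2m}$. Its Alexander module is that of $K$, with scalars restricted from $\Z[w,w^{-1}]$ to $\Z[t,t^{-1}]$, where $t=w^m$. Restricting scalars replaces the determinant of a square presentation matrix by its norm, so $|\Delta_C(t)|=P_m(t)$. Fox's formula says that $h_m=P_m(1)$, and therefore
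\begin{equation}\label{E:h}
h_{2m}=h_m\,P_m(-1),\qquad h_{4m}=h_{2m}\,P_m(i)^2.
\end{equation}

\begin{proof}[Proof of Corollary \ref{C:D}]
By Theorem \ref{T:C} and Lemma \ref{L:order}, the $P_m(-1)$ real $\spinc$ structures on $\Sigma_{2m}$ contribute at least $P_m(i)$ to the rank of $\HF$. Each of the others contributes at least one. Thus
\begin{equation}\label{E:rank}
\rk\HF(\Sigma_{2m})\;\ge\;h_{2m}+P_m(i)-P_m(-1).
\end{equation}
This is the stated inequality, by \eqref{E:h}. The last assertion follows because the rank is at most $\dim\HF(\Sigma_{2m};\Z/2)$.
\end{proof}

Let $\omega_1,\dots,\omega_d$ be the roots of $\Delta_K$ on the unit circle and let $\lambda_1,\dots,\lambda_e$ be the roots inside it, both listed with multiplicity. The other roots are the $\lambda_l^{-1}$, and $M$ is the absolute value of the leading coefficient times $\prod|\lambda_l|^{-1}$. For $|t|=1$, factoring $\Delta_K$ gives
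\begin{equation}\label{E:factor}
P_m(t)=M^m\,\prod_{j=1}^d|1-\omega_j^m\bar t\,|\;\prod_{l=1}^e|1-\lambda_l^mt|\,|1-\lambda_l^m\bar t\,|.
\end{equation}

Recall that $h_n\ne0$ when $n$ is a prime power. We will need two more known results. The first is a special case of a theorem of Riley \cite{Riley} and Gonz\'alez-Acu\~na and Short \cite{GS}:
\begin{equation}\label{E:growth}
\lim_{k\to\infty}2^{-k}\log h_{2^k}=\log M.
\end{equation}
The second is due to Hendricks, Lidman, and Lipshitz \cite{HLL}: if the double branched cover of a null-homologous knot in $Y$ is an $L$-space, then so is $Y$. In particular,
\begin{equation}\label{E:descent}
\text{if $\Sigma_{2n}$ is an $L$-space, then so is $\Sigma_n$.}
\end{equation}

\subsection{Roots on the unit circle}
Let $\omega=(\omega_1,\dots,\omega_d)$, and let $G$ be the closure of the subgroup of $(S^1)^d$ generated by $\omega$. Consider the polynomial
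\[
f(x)=\prod_{j=1}^d(1-x_j).
\]
The $\omega_j$ come in conjugate pairs because $\Delta_K(\pm1)\ne0$, so $f$ is real and non-negative on $G$. Note that $f(x)=0$ implies $f(x^2)=0$. By \eqref{E:factor},
\begin{equation}\label{E:asym}
h_n=M^nf(\omega^n)\,(1+o(1)).
\end{equation}
We call $x\in G$ \emph{admissible} if it has infinite order, $f(x^{2^k})>0$ for all $k$, and $2^{-k}\log f(x^{2^k})\to0$.

\begin{lem}\label{L:doubling}
Let $x\in G$ be admissible, and let $e_k$ be positive numbers such that $e_k/f(x^{2^k})\to1$. Then $e_{k+2}\,e_k^2>e_{k+1}^3$ for some $k$.
\end{lem}

\begin{proof}
Suppose not. Then the numbers $v_k=\log(e_{k+1}/e_k)$ satisfy $v_{k+1}\le2v_k$, so the sequence $2^{-k}v_k$ is non-increasing. It tends to zero by admissibility, and hence $v_k\ge0$. The sequence $e_k$ is thus non-decreasing. It is also bounded, so it converges to some $c>0$.

Let $\Omega\subset G$ be the set of limits of subsequences of $x^{2^k}$, and let $Z$ be its Zariski closure in $(\mathbb C^*)^d$. Squaring maps $\Omega$ into itself, and $f=c$ on $\Omega$. Both properties pass to $Z$. Since $f$ has no zeros on $Z$, no coordinate of a point of $Z$ equals $1$. By invariance under squaring, no coordinate is a root of unity whose order is a power of two.

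The image of $Z$ under a coordinate projection is a constructible subset of $\mathbb C$, so it is finite or has finite complement. We have just seen that it omits infinitely many points. Hence $Z$ is finite.

Every point of $\Omega$ now has a finite orbit under squaring, and so it has finite order. If $N$ is a common multiple of these orders, then $(x^N)^{2^k}\to1$. Squaring doubles small angles, so this sequence is eventually equal to $1$. This contradicts the assumption that $x$ has infinite order.
\end{proof}

\begin{lem}\label{L:W}
Let $W=\{x\in G\mid f(x^4)f(x)^2>f(x^2)^3\}$, and let $W'\subset W$ be compact. There is $c>0$ such that, for all sufficiently large $m$ with $\omega^m\in W'$, the manifold $\Sigma_{2m}$ is a rational homology sphere and $\rk\HF(\Sigma_{2m})\ge h_{2m}+cM^m$.
\end{lem}

\begin{proof}
On $W$ we have $f(x^4)>0$, and hence $f(x^2)>0$ and $f(x)>0$. The functions $\sqrt{f(x^4)/f(x^2)}$ and $f(x^2)/f(x)$ are bounded on $W'$, and the first exceeds the second by at least a positive constant. Now apply \eqref{E:asym} and Corollary \ref{C:D}.
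\end{proof}

\subsection{Proof of Theorem \ref{T:B}}
The inequality $M>1$ follows from Kronecker's theorem. The element $\omega$ has infinite order by hypothesis, and it is admissible by \eqref{E:growth} and \eqref{E:asym}.

To prove (1), apply Lemma \ref{L:doubling} with $e_k=f(\omega^{2^k})$. It shows that the open set $W$ is non-empty. Choose a compact $W'\subset W$ with non-empty interior. Finitely many translates of this interior by powers of $\omega$ cover $G$, so the set of $m$ with $\omega^m\in W'$ is infinite and has bounded gaps. Part (1) follows from Lemma \ref{L:W}.

To prove (2), apply Lemma \ref{L:doubling} with $e_k=h_{2^k}/M^{2^k}$. The powers of $M$ cancel, so $h_{4m}h_m^2>h_{2m}^3$ for some $m=2^k$. By Corollary \ref{C:D}, the manifold $\Sigma_{2m}$ is not an $L$-space. By \eqref{E:descent}, neither is $\Sigma_{2^l}$ for any $l>k$.

To prove (3), let $G_k$ be the union of the components of $G$ on which $f(x^{2^k})$ vanishes identically, and put
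\[
U_k=G_k\,\cup\,\{x\in G\mid x^{2^l}\in W\text{ for some }0\le l<k\}.
\]
These sets are open, and they increase with $k$. We claim that their union has full Haar measure.

Consider a component of $G$ which lies in no $G_k$. On it, each coordinate $x_j$ is either a constant root of unity or uniformly distributed on the circle, and at least one coordinate is of the second kind. In the first case, the numbers $|1-x_j^{2^k}|$ take finitely many values, none of them zero. In the second case, almost surely they are all non-zero and, by the Borel--Cantelli lemma, exceed $k^{-2}$ for large $k$. Thus almost every point of the component is admissible, and Lemma \ref{L:doubling} proves the claim.

Now let $U'$ be an open set whose closure lies in $U_k$, and let $q$ be a sufficiently large integer with $\omega^q\in U'$. If $\omega^q\in G_k$, then $\Sigma_{2^kq}$ is not a rational homology sphere. Otherwise $\omega^{2^lq}$ lies, for some $l<k$, in a compact subset of $W$ depending only on $k$ and $U'$. Then $\Sigma_{2^{l+1}q}$ is not an $L$-space by Lemma \ref{L:W}, and neither is $\Sigma_{2^kq}$ by \eqref{E:descent}. The sequence $\omega^q$ is equidistributed in $G$. Hence the upper density in (3) is at most the measure of $G-U_k$, which tends to zero. \qed

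\subsection{Proof of Theorem \ref{T:A}}
If $\Delta_K$ vanishes at a root of unity of order $N$, then $h_n=0$ for all multiples $n$ of $2N$, contrary to the hypothesis. Any other root on the unit circle is excluded by Theorem \ref{T:B}. The signature function is locally constant away from the roots of $\Delta_K$, and it vanishes near $1$. This proves (1).

For (2), we now have $d=0$ and $e>0$. Put $\varrho=\max|\lambda_l|<1$ and
\[
s_m=\sum_{|\lambda_l|=\varrho}(\lambda_l/\varrho)^m.
\]
This is a bounded sequence of real numbers. By \eqref{E:factor},
\[
\log\frac{P_m(-1)}{P_m(i)}=\sum_{l=1}^e\Big(2\log|1+\lambda_l^m|-\log|1+\lambda_l^{2m}|\Big)=2\varrho^m\,(s_m+o(1)).
\]
The left hand side is non-negative for large $m$ by \eqref{E:rank}, so $\liminf s_m\ge0$.

Suppose that $\varrho$ is not a root. Then $s_m$ has Ces\`aro mean zero. Since $|s_m|-s_m\to0$, the same is true of $|s_m|$, and hence of $s_m^2$. But the Ces\`aro mean of $s_m^2$ is the number of pairs $(l,l')$ with $\lambda_l=\lambda_{l'}$ and $|\lambda_l|=\varrho$, which is positive. This contradiction proves (2). \qed

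\section{Applications}\label{S:apps}
It remains to prove the last two corollaries of Section \ref{S:introapps}.

\begin{cor}[Corollary \ref{C:E}]
If $K\subset S^3$ has infinite order in the algebraic concordance group, for instance if $\det(K)\equiv 3\pmod 4$, then $\Sigma_n(K)$ fails to be an $L$-space for infinitely many $n$.
\end{cor}

\begin{proof}
By Levine \cite{Levine}, a knot whose signatures all vanish has finite algebraic order, so Theorem \ref{T:A} applies. If $\det(K)\equiv3\pmod 4$, then the ordinary signature of $K$ is $2$ mod $4$, and so $K$ has infinite algebraic order.
\end{proof}

\begin{cor}[Corollary \ref{C:F}]
If $\det(K)<M$, then $\Sigma_{2^k}(K)$ is not an $L$-space for all sufficiently large $k$.
\end{cor}

\begin{proof}
Otherwise, by \eqref{E:descent}, every $\Sigma_{2^k}$ is an $L$-space. Corollary \ref{C:D} then shows that the sequence $2^{-k}\log(h_{2^{k+1}}/h_{2^k})$ is non-increasing. It starts at $\log\det(K)$ and tends to $\log M$ by \eqref{E:growth}, which is a contradiction.
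\end{proof}

\begin{exa}
Inequality \eqref{E:rank} is already effective in small degrees. For the following covers of two-bridge knots we have $P_m(i)>P_m(-1)$, so none of them is an $L$-space.
\[
\begin{array}{c|c|c|c|c}
K&\Delta_K(t)&2m&P_m(-1)&P_m(i)\\ \hline
5_2&2t^2-3t+2&6&7&9\\
5_2&2t^2-3t+2&8&1&31\\
6_2&t^4-3t^3+3t^2-3t+1&4&1&9\\
6_3&t^4-3t^3+5t^2-3t+1&6&13&27
\end{array}
\]
The Alexander polynomial of $6_3$ has no real roots and no roots on the unit circle. All of its signatures vanish, so the orderability theorems quoted in the introduction do not apply to it. Part (2) of Theorem \ref{T:A} nevertheless shows that infinitely many of its cyclic branched covers are not $L$-spaces.
\end{exa}

\end{document}
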